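\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Polynomial Hamiltonians for Painlev\'e systems]{Polynomial Hamiltonians for the Painlev\'e systems up to dimension sixteen, and their failure in dimension eighteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monodromy preserving deformation of an irreducible Fuchsian system with generic exponents and at most sixteen accessory parameters is a polynomial Hamiltonian system.
This extends results of Sakai and Suzuki for four and six accessory parameters.
The bound is sharp: for an infinite family of spectral types, beginning in dimension eighteen, no birational canonical coordinates on the phase space make the Hamiltonians polynomial.
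\end{abstract}

\maketitle

\section{Introduction}

The monodromy preserving deformation of a Fuchsian system with $2n$ accessory parameters is a Hamiltonian system of dimension $2n$, called a Painlev\'e system.
It is unchanged by Katz's addition and middle convolution \cite{Kat,HF}.
For each $n$, these operations reduce the spectral types to finitely many basic ones \cite{O1}.
According to Oshima's list \cite{O2}, the numbers of basic types with at least four singularities are as follows:
\[\begin{array}{l|cccccccc}
2n&2&4&6&8&10&12&14&16\\\hline
\text{types}&1&4&12&23&40&71&109&166
\end{array}\]
The first column is the sixth Painlev\'e equation, whose Hamiltonian is a polynomial.
Sakai \cite{Sak} found polynomial Hamiltonians for the second column, and Suzuki \cite{Su} for the third.
In both works the canonical coordinates are constructed separately for each type.
In higher dimensions, polynomial Hamiltonians are known for several series, including the Garnier systems \cite{KO}, Tsuda's systems \cite{T}, the Sasano systems \cite{FISS} and the matrix Painlev\'e systems \cite{Kaw}.
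For residues with simple spectrum, canonical coordinates in every rank are given in \cite{DM,B}.

Our first aim is to obtain polynomial Hamiltonians for the whole table by one procedure.
We regard the phase space as a quiver variety and remove the vertices of its graph by normalizing small groups of matrices.
The main point is that such a normalization is always available when $2n\le18$.

Our second aim is to show that the table cannot be continued.
The Hamiltonians of the eighteen-dimensional system of type
\[
22,22,22,22,22,22
\]
are not polynomial in any birational canonical coordinates.
We do not assume here that the coordinates are regular on the phase space, or that any function other than the Hamiltonians is polynomial in them.

\begin{rem}
The description of the phase space by a quiver is due to Crawley-Boevey \cite{CB2}.
Our normalizations are elementary cases of the reduction of matrix problems, in the spirit of Schofield's birational classification \cite{Sch}.
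We use only those which introduce no denominators.
The negative result rests on a Brauer class, studied for quiver representations in \cite{RS,Sca}, and on the results of Bellamy--Schedler \cite{BS} and Namikawa \cite{N} on symplectic singularities.
\end{rem}

Section \ref{Sec:Results} states the results.
Section \ref{Sec:Quiver} recalls the relation between Schlesinger systems and quiver varieties.
The polynomial Hamiltonians are derived in Section \ref{Sec:Derivation}, and the counterexamples are treated in Section \ref{Sec:Garnier}.
Appendix \ref{App} proves the combinatorial statement used in the derivation.

\section{List of results}\label{Sec:Results}

Consider a Fuchsian system of rank $L$,
\[
\frac{\partial Y}{\partial x}=\sum_{i=1}^{N+2}\frac{A_i}{x-t_i}Y,\qquad
t_{N+1}=1,\quad t_{N+2}=0,\quad A_{N+3}:=-\sum_{i=1}^{N+2}A_i,
\]
where $A_i$ is diagonalizable with eigenvalues $\theta_{i,j}$ of multiplicities $m_{i,j}$.
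The spectral type $(m_{i,j})$ is \emph{primitive} if the $m_{i,j}$ have greatest common divisor $1$.
Throughout, the exponents are \emph{generic}: every linear relation among the $\theta_{i,j}$ over $\mathbb{Q}$ is a multiple of the Fuchs relation $\sum m_{i,j}\theta_{i,j}=0$.
We assume that irreducible systems with these data exist.

The phase space $\M$ is the affine quotient by $GL_L(\C)$ of the variety of such tuples $(A_i)$.
It is an irreducible Poisson variety of dimension $2n$, and we assume $n\ge1$.
Its coordinate ring is generated by the traces $\tr A_{i_1}\cdots A_{i_k}$.
The Schlesinger system on $\M$ is
\begin{equation}\label{Eq:Sch}
\frac{\partial f}{\partial t_i}=\{H_i,f\},\qquad
H_i=\sum_{j=1;\,j\ne i}^{N+2}\frac{\tr A_iA_j}{t_i-t_j}\qquad(i=1,\dots,N).
\end{equation}
By \emph{canonical coordinates} we mean rational functions $q_1,\dots,q_n,p_1,\dots,p_n$ which generate the field $\C(\M)$ and satisfy
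\[
\{q_i,p_j\}=-\delta_{i,j},\qquad\{q_i,q_j\}=\{p_i,p_j\}=0.
\]

\begin{thm}\label{Thm:Pos}
Assume one of the following conditions.
\begin{enumerate}
\item $2n\le16$.
\item $2n=18$ and the spectral type is primitive.
\item $L\le4$ and the spectral type is primitive.
\end{enumerate}
Then there are canonical coordinates in which every trace $\tr A_{i_1}\cdots A_{i_k}$ is a polynomial in $(q,p)$ and the exponents.
In particular, \eqref{Eq:Sch} is a polynomial Hamiltonian system.
\end{thm}

\begin{thm}\label{Thm:Neg}
Let $d\ge2$ be a prime power, let $N\ge2$, and assume $(d,N)\ne(2,2)$.
Take the spectral type consisting of $N+3$ copies of the partition $(d,d)$, so that $2n=2d^2(N-1)+2$.
Then there are no canonical coordinates in which $H_1,\dots,H_N$ are polynomials in $(q,p)$.
\end{thm}

The case $(d,N)=(2,3)$ has $2n=18$.
Hence the bound in Theorem \ref{Thm:Pos}(1) is optimal.

\begin{rem}
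The coordinates in \cite{Su} are canonical coordinates in the above sense, followed by rescalings which depend on $t$.
Such rescalings change the Hamiltonians by polynomials, so Theorem \ref{Thm:Neg} applies to them too.
We do not treat arbitrary birational transformations depending on $t$.
We also leave open whether Theorem \ref{Thm:Pos} holds for all primitive types.
\end{rem}

\section{Schlesinger system and quiver varieties}\label{Sec:Quiver}

Let $Q$ be a finite graph, possibly with loops and multiple edges.
Give each vertex $i$ a positive integer $\alpha_i$, called its \emph{size}, and put $V_i=\C^{\alpha_i}$.
Define $c_i$ and $n$ by
\begin{equation}\label{Eq:Cost}
c_i=\sum_{i\text{---}j}\alpha_j-2\alpha_i,\qquad 2n-2=\sum_i\alpha_ic_i.
\end{equation}
The first sum runs over the edges at $i$, and a loop counts twice.

Choose an orientation, and let
\[
R=\bigoplus_{e:i\to j}\mathrm{Hom}(V_i,V_j),\qquad G=\prod_iGL(V_i).
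\]
The space $T^*R=\{(x_e,y_e)\}$ has the Liouville form $\sum_e\tr y_e\,dx_e$ and the moment map
\[
\mu_i=\sum_{e\text{ into }i}x_ey_e-\sum_{e\text{ out of }i}y_ex_e.
\]
Let $\lambda=(\lambda_i)$ be \emph{generic}, meaning that an integer vector is orthogonal to $\lambda$ exactly when it is proportional to $\alpha$.
The quiver variety is $\M_\lambda(Q,\alpha)=\mu^{-1}(\lambda)/\!/G$.
It does not depend on the orientation, since an edge can be reversed by $(x_e,y_e)\mapsto(y_e,-x_e)$.

Call $(Q,\alpha)$ \emph{admissible} if $\alpha$ is a root, $n\ge1$, and either $\alpha$ is primitive or $n\ge2$.
The graph is then connected.
Call the pair \emph{basic} if moreover all $c_i\ge0$.

\begin{prop}[\cite{CB1,Kac}]\label{Prop:Known}
Let $n\ge1$.
\begin{enumerate}
\item The fibre $\mu^{-1}(\lambda)$ contains a simple representation if and only if $(Q,\alpha)$ is admissible.
In that case it is reduced and irreducible, and $\dim\M_\lambda(Q,\alpha)=2n$.
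\item If $(Q,\alpha)$ is basic, then for every orientation a general point of $R$ has only scalar endomorphisms.
Conversely, if some point of $R$ has this property, then $\alpha$ is a root.
\item Let $(Q,\alpha)$ be admissible and $c_i<0$.
Replace $\alpha_i$ by $\alpha_i+c_i$, deleting the vertex if this is zero.
This \emph{reflection} gives an admissible pair with the same $n$ and the same greatest common divisor.
\end{enumerate}
\end{prop}

Over the points of $R$ with only scalar endomorphisms, the linear equations $\mu=\lambda$ for $y$ are solvable and have constant rank.
Thus $\mu^{-1}(\lambda)\to R$ is an affine bundle there.

The phase space $\M$ is the quiver variety of a star-shaped graph with $N+3$ legs \cite{CB2}; see \cite{Bo} for the symplectic structures.
The central vertex $0$ and the vertices $(i,j)$ of the legs have
\[
\alpha_0=L,\quad \alpha_{i,j}=L-m_{i,1}-\dots-m_{i,j},\quad
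\lambda_0=-\sum_i\theta_{i,1},\quad\lambda_{i,j}=\theta_{i,j}-\theta_{i,j+1}.
\]
If $e$ is the edge from the $i$-th leg into the centre, then $A_i=\theta_{i,1}+x_ey_e$.

We call an admissible pair \emph{polynomial} if there are birational symplectic morphisms $\C^{2n}\to\M_\lambda(Q,\alpha)$, for generic $\lambda$, under which each $G$-invariant polynomial on $T^*R$ becomes a polynomial in $(q,p,\lambda)$.
The reflection functor of \cite{CBH} respects this property.

\begin{lem}\label{Lem:Refl}
If a reflection of $(Q,\alpha)$ is polynomial, then so is $(Q,\alpha)$.
\end{lem}

\begin{proof}
Since $c_i<0$, there is no loop at $i$, and $\lambda_i\ne0$ by genericity.
Orient the edges at $i$ towards $i$, and collect them into maps $x:W\to V_i$ and $y:V_i\to W$ with $xy=\lambda_i$.
The reduction by $GL(V_i)$ is the semisimple conjugacy class of $yx$, with its Kirillov--Kostant form.
The equation
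\[
yx=y'x'+\lambda_i
\]
identifies it symplectically with the corresponding class for the reflected pair.
The new parameters are $\lambda'_i=-\lambda_i$ and $\lambda'_j=\lambda_j+\nu_{ij}\lambda_i$, where $\nu_{ij}$ is the number of edges joining $i$ and $j$.
They are again generic.

The invariants are generated by traces along closed paths \cite{LP}.
These involve $x$ and $y$ only through the blocks of $yx$.
Hence they are polynomials in $\lambda_i$ and the invariants of the reflected pair.
\end{proof}

\section{Derivation of the Painlev\'e systems}\label{Sec:Derivation}

\subsection{Contraction of a subgraph}

Let $P$ be a subgraph of $Q$, which need not contain all the edges between its vertices.
We call $P$ \emph{contractible} if, for some orientation, the following data exist.
\begin{itemize}
\item Nonzero spaces $W_1,\dots,W_r$, fewer than the vertices of $P$, and decompositions $V_i=\bigoplus_kW_k^{\oplus n_{ik}}$ for $i\in P$, where $(n_{ik})$ has rank $r$.
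\item An affine subspace $S\subset R(P)$, obtained by setting certain blocks equal to zero or to the identity, such that
\[
G(P)\times_HS\longrightarrow R(P),\qquad H=\prod_kGL(W_k),
\]
is an open immersion.
\end{itemize}
Both sides of this map are smooth complex varieties, so it suffices that it be a bijection onto an open set.

The \emph{contraction} $(Q',\alpha')$ is defined as follows.
Its vertices are $W_1,\dots,W_r$ and the vertices outside $P$.
Its edges are the free blocks of $S$ and all the blocks of the edges outside $P$.

\begin{prop}\label{Prop:Contract}
Let $(Q,\alpha)$ be basic.
Then a contraction $(Q',\alpha')$ is admissible and has the same $n$.
It has fewer vertices, its largest size is at most that of $\alpha$, and $\alpha'$ is primitive if $\alpha$ is.
If $(Q',\alpha')$ is polynomial, then so is $(Q,\alpha)$.
\end{prop}

\begin{proof}
Extend the orientation of $P$ to $Q$.
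Let $S'\subset R$ be the product of $S$ with the spaces of the remaining edges.
As a $G'$-variety it is $R(Q')$, and $G\times_{G'}S'\to R$ is an open immersion.
Comparing dimensions shows that $n$ is unchanged.
Comparing general stabilizers shows that $\alpha'$ is a root, by Proposition \ref{Prop:Known}(2).

The matrix $(n_{ik})$ defines an injection $\iota$ of lattices with $\iota\alpha'=\alpha$.
Hence primitivity is preserved, and $\lambda'=\lambda\circ\iota$ is generic.
The assertions on vertices and sizes are clear.

Choose a vector space complement $\mathfrak g=\mathfrak g'\oplus\mathfrak k$.
For $x\in S'$, the equation $\mu(x,y)=\lambda$ says that the covector $y\in R^*$ satisfies
\begin{equation}\label{Eq:Moment}
y(\xi\cdot x)=\sum_i\lambda_i\tr\xi_i\qquad(\xi\in\mathfrak g).
\end{equation}
Let $y'$ be the restriction of $y$ to the direction space $R(Q')$ of $S'$.
The equations with $\xi\in\mathfrak g'$ are $\mu'(x,y')=\lambda'$.
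The others determine $y$ from $y'$, because
\[
R(Q')\oplus\mathfrak k\longrightarrow R,\qquad(v,\xi)\longmapsto v+\xi\cdot x,
\]
is bijective.
Its determinant is a polynomial without zeros on the affine space $S'$, so it is constant.
Therefore $y$ is a polynomial in $(x,y',\lambda)$.

We obtain a morphism $\mu'^{-1}(\lambda')\to\mu^{-1}(\lambda)$ which is $G'$-equivariant, depends polynomially on $\lambda$, and preserves the Liouville form.
It identifies $G\times_{G'}\mu'^{-1}(\lambda')$ with a nonempty open subset of $\mu^{-1}(\lambda)$.
Both fibres are irreducible and their general points are simple.
The induced morphism of quiver varieties is therefore birational and symplectic.
It pulls invariants back to polynomials in $\lambda$ and the invariants for $Q'$.
\end{proof}

\subsection{Contractible subgraphs}

Let $T\subset Q$ be a tree, oriented towards a root $o$.
Choose some edges, called \emph{inlets}, each leading from a vertex outside $T$ to a vertex of $T$.
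Different inlets may have the same source.
The \emph{load} of $i\in T$ is the sum of the sizes of the sources, taken over the inlets whose route to $o$ passes through $i$.
We call this configuration a \emph{flow} if no load exceeds the size of its vertex and the load of $o$ equals $\alpha_o$.

\begin{lem}\label{Lem:List}
The following subgraphs are contractible.
\begin{enumerate}
\item A flow.
\item A vertex of size $L$ joined to three distinct vertices of sizes $a_1,a_2,a_3<L$, where $a_1+a_2+a_3=2L$.
\item A double edge between vertices of sizes $a<L$, where $L-a$ divides $a$.
\item An edge between vertices of sizes $a<L$, with a loop at the larger one, provided that
\[
a\mid L,\qquad\text{or}\quad a=L-1,\qquad\text{or}\quad L\text{ is odd and }a\in\{2,L-2\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U_i$ be the direct sum of the source spaces of the inlets counted in the load of $i$.
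Composition along the tree gives maps $U_i\to V_i$.
Consider the open set on which $U_o\to V_o$ is bijective.
There we have canonical decompositions
\[
V_i=U_i\oplus W_i,\qquad W_i=\ker(V_i\to V_o\cong U_o\to U_i),
\]
with $W_o=0$.
Each inlet becomes the inclusion of its summand.
An edge $i\to j$ of $T$ is the inclusion on $U_i$, and its block from $W_i$ to $U_i\subset U_j$ vanishes.

Let $S$ be defined by these conditions.
For every point of $S$, the canonical decompositions are the given ones.
Hence two points of $S$ can be conjugate only under the general linear groups of the sources and of the $W_i$.

(2) Orient the edges towards the centre.
In general the images are three subspaces of codimensions $L-a_j$, and their pairwise intersections give $\C^L=W_1\oplus W_2\oplus W_3$.
Take for $S$ the point formed by the inclusions of the spaces $\bigoplus_{k\ne j}W_k$.

(3) Write $a=kw$ and $L=(k+1)w$, and let $\dim W=w$.
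Take for $S$ Kronecker's pencil, formed by the inclusions of $W^k$ as the first and as the last $k$ summands of $W^{k+1}$.
Its stabilizer is $GL(W)$.
Its orbit is open, since $a^2+L^2-w^2=2aL$.

(4) Let $X$ be the loop, and identify the smaller space with its image $F\subset\C^L$.
If $L=ka$, impose the open condition $\C^L=F\oplus XF\oplus\dots\oplus X^{k-1}F$.
Then $X$ is an arbitrary block companion matrix, and $H=GL(F)$.

Next let $a=2$ and $L=2k+1$.
Require that $U=F+\dots+X^{k-1}F$ have dimension $2k$, and that $U+X^kF=\C^L$.
Up to a scalar there is a unique nonzero $u\in F$ with $X^ku\in U$.
Write
\[
X^ku=X^{k-1}v+\sum_{j<k-1}X^jf_j\qquad(v,f_j\in F),
\]
and require that $u,v$ be independent.
Then the vectors $X^ju$ $(j<k)$ and $X^jv$ $(j\le k)$ form a basis, canonical up to a common scalar.
The coordinates of the $f_j$ and of $X^{k+1}v$ are arbitrary, and they determine $X$.
This gives $S$, with $H=\C^*$.

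In the remaining cases, apply these constructions to the transpose of $X$ and the annihilator of $F$, which has dimension $1$ or $2$.
In the dual basis $F$ is a coordinate subspace, so we again obtain $S$ with $H=\C^*$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Pos}}

The following statement is proved in Appendix \ref{App}.

\begin{prop}\label{Prop:Exist}
Let $(Q,\alpha)$ be basic with at least two vertices.
If $2n\le18$, or if all sizes are at most $4$, then $Q$ contains a subgraph listed in Lemma \ref{Lem:List}.
\end{prop}

Start from the star-shaped pair.
Apply reflections until it is basic, then contract a subgraph, and repeat.
Each hypothesis of the theorem is preserved, with $L$ read as the largest size.
The process therefore ends at one vertex, of size $d$ say, with $g$ loops.
By Lemma \ref{Lem:Refl} and Proposition \ref{Prop:Contract}, it suffices to show that this pair is polynomial.

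If $d=1$, its quiver variety is $T^*\C^g$.
If $d\ge2$, we are in case (1) of the theorem, and $2\le n=1+d^2(g-1)\le8$ gives $d=g=2$.
The invariants of two $2\times2$ matrices are freely generated by
\[
q_1=\tr x_1,\quad q_2=\tr x_2,\quad q_3=\tfrac12\tr x_1^2,\quad q_4=\tr x_1x_2,\quad q_5=\tfrac12\tr x_2^2.
\]
For general $(x_1,x_2)$, the solutions of $[x_1,y_1]+[x_2,y_2]=0$ form a five-dimensional space, namely
\[
y_1=p_1+p_3x_1+p_4x_2,\qquad y_2=p_2+p_4x_1+p_5x_2.
\]
The Liouville form is $\sum_jp_j\,dq_j$, and every invariant of $(x,y)$ is a polynomial in $(q,p)$.
This proves Theorem \ref{Thm:Pos}.\qed

\begin{rem}
The proof is an algorithm, as each step only solves the linear equations \eqref{Eq:Moment} or makes the substitution of Lemma \ref{Lem:Refl}.
For example, the type $32,32,32,32,32$ has a centre of size $5$ and five leaves of size $2$.
The flow from one leaf to another leaves vertices of sizes $2$ and $3$, both joined to the other three leaves.
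Contracting the three edges between vertices of size $2$ gives a triple edge between sizes $2$ and $3$.
Lemma \ref{Lem:List}(3) then gives one vertex of size $1$ with six loops, which are the coordinates $q_1,\dots,q_6$.
\end{rem}

\section{Painlev\'e systems without polynomial Hamiltonians}\label{Sec:Garnier}

In this section the spectral type is that of Theorem \ref{Thm:Neg}.
Its star-shaped pair is basic, with sizes $2d$ and $d$.
After subtracting scalars, we may assume $\tr A_i=0$ and $A_i^2=\theta_i^2\ne0$.

Let $\M^{\rm irr}\subset\M$ be the smooth open set of irreducible systems, and put $K=\C(\M)$.
The group $PGL_{2d}$ acts freely on irreducible tuples, so the matrix algebra descends to an Azumaya algebra on $\M^{\rm irr}$.
Its generic fibre $\mathcal A$ is the central simple $K$-algebra of equivariant rational matrix functions.
It contains the $A_i$.
Its index divides $d$, because the idempotent $(1+A_1/\theta_1)/2$ has rank $d$.

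\subsection{The Brauer class}

The first lemma is proved by the weight argument used for quiver representations in \cite{RS,Sca}.

\begin{lem}\label{Lem:Period}
The class $[\mathcal A]\in\mathrm{Br}\,K$ has order $d$.
\end{lem}

\begin{proof}
Suppose that $\mathcal A^{\otimes e}$ is split.
The image of an idempotent of rank one gives a $G$-equivariant rational map $\mu^{-1}(\lambda)\dashrightarrow\mathbb P(V_0^{\otimes e})$.

By Proposition \ref{Prop:Known}(2) and Rosenlicht's theorem, an invariant open subset of $R$ is a principal $G/\C^*$-bundle.
The affine bundle $\mu^{-1}(\lambda)\to R$ descends to its base, where it is Zariski locally trivial.
Hence there is an equivariant rational section through a general point of $\mu^{-1}(\lambda)$.
Composing, we obtain an equivariant rational map $R\dashrightarrow\mathbb P(V_0^{\otimes e})$.

Represent this map by a polynomial vector $v$ whose components have no common factor.
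Such a vector is unique up to a constant.
Thus $v(gx)=\chi(g)\,g\,v(x)$ for a character $\chi=\prod_i(\det g_i)^{k_i}$.
Taking $g$ scalar gives $e+\sum_ik_i\alpha_i=0$, so $d\mid e$.
\end{proof}

\begin{lem}\label{Lem:Unram}
Let $(q,p)$ be canonical coordinates, and let $D\subset\C^{2n}$ be an irreducible hypersurface along which no trace $\tr A_{i_1}\cdots A_{i_k}$ has a pole.
Then $[\mathcal A]$ is unramified along $D$.
\end{lem}

\begin{proof}
By genericity of the exponents, a reducible point of $\M$ is a direct sum of systems with partitions $(d_1,d_1)$ and $(d_2,d_2)$, where $d_1+d_2=d$.
The dimension formula shows that these points have codimension at least
\[
4d_1d_2(N-1)-2\ge6.
\]
Quiver varieties have symplectic singularities \cite{BS}.
A symplectic singularity is terminal if and only if its singular locus has codimension at least $4$ \cite{N}.
Hence $\M$ is terminal.

By assumption, the birational map $\C^{2n}\dashrightarrow\M$ is defined at the generic point of $D$.
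The top power of the symplectic form generates the canonical sheaf of $\M$, and it pulls back to a constant volume form.
So $D$ has discrepancy zero, and by terminality it is not contracted.
Its generic point therefore maps into $\M^{\rm irr}$, where $\mathcal A$ extends to an Azumaya algebra.
\end{proof}

\subsection{From the Hamiltonians to all traces}

Assume now that $H_1,\dots,H_N$ are polynomials in canonical coordinates $(q,p)$, and put $h_{ij}=\tr A_iA_j$.
Taking residues in $t$ shows that $h_{ij}\in\C[q,p]$ for $i\le N$ and $j\le N+2$.
The $h_{ii}$ are constant and $\sum_jh_{ij}=0$.
These relations determine the remaining $h_{ij}$, so all of them lie in $\C[q,p]$.

\begin{lem}\label{Lem:Integral}
For $i\ne j$, the element $Z=(A_i+A_j)^2$ of $\mathcal A$ is integral over $\C[q,p]$.
\end{lem}

\begin{proof}
Put $B=A_i+A_j$ and $C=[A_j,A_i]$, and fix $k\ne i,j$.
The element $Z$ commutes with $A_i$ and $A_j$, while $C$ anticommutes with both.
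Hence $(\mathrm{ad}\,B)^{2r+1}A_i=4^rZ^rC$.

The flow of $h_{ij}$ conjugates $A_i$ and $A_j$ by the exponential of a multiple of $B$, and fixes the other residues.
Its generator $\partial=\{h_{ij},\cdot\,\}$ preserves $\C[q,p]$.
Therefore
\[
w_r:=\tr(Z^rCA_k)=\pm4^{-r}\partial^{2r+1}h_{ik}\in\C[q,p]\qquad(r\ge0).
\]

Consider a direct sum of $d$ general systems of rank two with exponents $\pm\theta_1,\dots,\pm\theta_{N+3}$.
A general traceless $2\times2$ matrix is a sum of two matrices from prescribed nonzero semisimple traceless classes.
Since there are at least five residues, $A_i,A_j,A_k$ can thus be chosen in general position in each summand.
At such a point $C$ is invertible, the $d$ scalar values of $Z$ are distinct, and each summand has $\tr CA_k\ne0$.
In particular $\det(w_{r+s})_{0\le r,s<d}\ne0$.

The same open conditions hold at the generic point: $C$ is invertible, $Z$ has $d$ distinct eigenvalues $z_1,\dots,z_d\in\overline K$ on one eigenspace of $A_i$, and the determinant is nonzero.
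As $C$ exchanges the two eigenspaces of $A_i$ and commutes with $Z$, the matrix $Z$ is semisimple with just these eigenvalues.
Thus
\[
w_r=\sum_{a=1}^d\gamma_az_a^r,\qquad\gamma_1\cdots\gamma_d\ne0.
\]
Inverting a Vandermonde matrix writes $z_a^r$ as a combination of $w_r,\dots,w_{r+d-1}$, with coefficients independent of $r$.
All powers of $z_a$ then lie in one finitely generated $\C[q,p]$-module.
Hence each $z_a$ is integral, and so is $Z$.
\end{proof}

Let $D\subset\C^{2n}$ be an irreducible hypersurface.
Write $\mathcal O_D$ for the completed local ring at its generic point, and $K_D$ for the fraction field of $\mathcal O_D$.

\begin{lem}\label{Lem:Tree}
If $\mathcal A\otimes_KK_D$ has index $d$, then no trace has a pole along $D$.
\end{lem}

\begin{proof}
We have $\mathcal A\otimes_KK_D\cong M_2(\Delta)$ for a division algebra $\Delta$.
The valuation extends to $\Delta$, and its valuation ring is finite over $\mathcal O_D$.
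The lattices in $\Delta^2$ over this ring, taken up to homothety, are the vertices of a tree on which $GL_2(\Delta)$ acts \cite[II.1]{Se}.

By Lemma \ref{Lem:Integral}, the $\mathcal O_D$-algebra generated by $A_i$ and $A_j$ is finite.
Indeed, it is spanned over $\mathcal O_D[Z]$ by $1,A_i,A_j,A_iA_j$.
It therefore preserves a lattice.
So the fixed subtrees of the involutions $A_i/\theta_i$ meet pairwise.
Finitely many subtrees which meet pairwise have a common vertex \cite[I.6.5]{Se}.

An involution fixing the class of a lattice preserves the lattice itself.
Hence all the $A_i$ preserve one lattice.
Every product of them is then integral over $\mathcal O_D$, and its trace lies in $\mathcal O_D$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Neg}}

Suppose that the Hamiltonians are polynomial, and let $\ell$ be the prime dividing $d$.
By Lemma \ref{Lem:Period}, the class $(d/\ell)[\mathcal A]$ is nonzero.
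A class in $\mathrm{Br}\,\C(q,p)$ with zero residue along every hypersurface of $\C^{2n}$ is zero, by purity and the vanishing of the Brauer group of affine space \cite{CTS}.
So $(d/\ell)[\mathcal A]$ has a nonzero residue along some $D$, and it remains nonzero over $K_D$.

Since $d$ is a power of $\ell$, the algebra $\mathcal A\otimes_KK_D$ has order $d$, and hence index $d$.
Lemmas \ref{Lem:Tree} and \ref{Lem:Unram} now show that $[\mathcal A]$ is unramified along $D$.
This is a contradiction.\qed

\appendix

\section{Existence of a contractible subgraph}\label{App}

We prove Proposition \ref{Prop:Exist}.
Suppose that $Q$ contains none of the subgraphs of Lemma \ref{Lem:List}.
Call $\alpha_ic_i$ the \emph{cost} of the vertex $i$.
Costs are nonnegative, and by \eqref{Eq:Cost} their sum is at most $16$ when $2n\le18$.

Let $o$ be a vertex of largest size $L$.
The \emph{list} at $o$ consists of the sizes of the far ends of its edges, other than loops, with repetitions.
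The absence of flows has the following consequences.
\begin{enumerate}
\item[(F1)] Two distinct vertices of equal size are not joined by a path on which no size is smaller.
In particular, distinct adjacent vertices have different sizes, and equal terms of the list come from the same vertex.
\item[(F2)] No part of the list has sum $L$.
\item[(F3)] No term of the list is a sum of two or more other terms.
\end{enumerate}

\subsection{Loops and multiple edges}

Suppose that $o$ has a loop and a neighbour of size $a$.
Its cost is at least $aL$, so $aL\le16$ or $L\le4$.
Thus $a\le2$, or $a=3$ and $L\in\{4,5\}$.
All these cases occur in Lemma \ref{Lem:List}(4).
Hence $o$ has no loop, and the sum of the list is $2L+c_o$.

Suppose that $o$ has a multiple edge to a vertex $j$ of size $a\ge2$.
By Lemma \ref{Lem:List}(3), $L-a$ does not divide $a$, so $L\ge5$.
The cost of $j$ is at least $2a(L-a)$, which leaves three cases.
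In each of them a third edge to $j$ would cost too much.
The other terms of the list therefore differ from $a$ and have sum at least $2(L-a)$.
\begin{itemize}
\item $(a,L)=(2,5)$.
A further term $1$, $3$ or $4$ violates (F2) or (F3).
\item $(a,L)=(2,6)$.
Here $j$ costs $16$, so the other terms are distinct and at least $3$.
The term $4$ violates (F2).
Hence both $3$ and $5$ occur, which violates (F3).
\item $(a,L)=(3,5)$.
Here $j$ costs at least $12$.
By (F2), the term $2$ does not occur and $1$ occurs at most once.
So there is a neighbour $j'$ of size $4$, with $c_{j'}\le1$.
Its other edges lead to sizes with sum $3$ or $4$.
Size $4$ is excluded by (F1).
Size $3$ is excluded by (F1) and the cost of $j$.
Hence some of these edges lead to sizes with sum $2$.
Together with an edge from $j$, they give a flow into $o$.
\end{itemize}

Thus the terms greater than $1$ are distinct.
Let $k$ terms be equal to $1$.
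By (F2) we have $k<L$, and $a+k<L$ for every term $a>1$.
Since the sum is at least $2L$, there are at least three terms greater than $1$.
In particular $L\ge5$, which proves the proposition when all sizes are at most $4$.

If $k\ge2$, the neighbour of size $1$ costs at least $2L-2$, so $L\le9$.
But by (F3) the other terms are at least $3$ and differ by at least $3$, so one of them is at least $9$.
This is impossible.
We conclude that the list is
\[
a_1>a_2>\dots>a_s,\qquad s\ge3.
\]
Put $m_r=L-a_r$ and $\sigma=m_1+m_2+m_3$.
By Lemma \ref{Lem:List}(2), $\sigma\ne L$.

\subsection{The cost of a leg}

Consider an edge descending from size $b$ to a vertex $w$ of size $y<b$.
Define its \emph{share} to be the cost of $w$ if it is the only edge ascending from $w$, and to be $y(b-y)$ otherwise.
The share is always at least $\max(0,y(b-2y))$.
The shares of the edges ascending from $w$ add up to at most the cost of $w$.

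Start along the $r$-th edge at $o$, and continue through vertices which have no loop, exactly two edges, and cost zero.
The sizes met are $L-m_r,L-2m_r,\dots$.
This \emph{leg} ends at the first vertex $z_r$ not of that kind, of size $b_r$ say.

Let $e_r$ be the sum of the shares of its edges.
If $z_r$ has only one ascending edge, include also the edges descending from $z_r$.
No edge is counted for two legs, so
\begin{equation}\label{Eq:Budget}
Lc_o+e_1+\dots+e_s\le16.
\end{equation}

\begin{lem}\label{Lem:Leg}
\begin{enumerate}
\item[(a)] $e_r\ge a_r(L-2a_r)$.
\item[(b)] If $m_r$ does not divide $L$, then $e_r\ge m_r-1$.
\item[(c)] Let $h\in\{a_{r'},m_{r'}\}$ with $r'\ne r$.
If $h<a_r$ and $h\equiv L\pmod{m_r}$, then $e_r\ge m_r+\max(h-2,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first edge gives (a).
Write $b=b_r$ and $m=m_r$.
If $b<m$, the last edge has share at least $b(m-b)\ge m-1$.
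We claim that
\begin{equation}\label{Eq:End}
b>m\quad\Longrightarrow\quad e_r\ge\max(m,b-2).
\end{equation}
If $z_r$ has positive cost or a second ascending edge, the last edge has share at least $b$.
Otherwise $z_r$ has at least two descending edges, leading to sizes with sum $b-m$.
So $b-2\ge m$.
Let $y$ be the smallest of these sizes.
If $b-2y\ge2$, its edge has share at least $y(b-2y)\ge b-2$.
If not, then $b=2y+1$ and two edges lead to size $y$.
By (F1) they end at the same vertex, so each has share $y(y+1)\ge b-1$.
This proves \eqref{Eq:End}, and (b) follows.

In (c), if $b>h$, then $b\ge h+m$ and \eqref{Eq:End} applies.
Otherwise the leg contains a vertex $w$ of size $h$.
If $h=m_{r'}$, then $w$ and the $r'$-th neighbour of $o$ are the sources of a flow into $o$.
So $h=a_{r'}$, and by (F1) the vertex $w$ is that neighbour.
It has two ascending edges, and the one in the leg has share $hm\ge m+h-1$.
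\end{proof}

\subsection{The case $\sigma<L$}

Here $c_o\ge L-\sigma\ge1$ and $\sigma\ge6$, so $7\le L\le16$.
If $\sigma\le L-2$, then $L=8$ and $m_3=3$.
This gives $Lc_o+e_3\ge18$.
Hence $\sigma=L-1$ and $e_1+e_2+e_3\le16-L$.

Part (b) of the lemma excludes $L=11,13$, where it gives $e_1+e_2+e_3\ge L-4$.
For $L=14,15,16$, it confines the $m_r$ to
\[
\{1,2,3,7\},\qquad\{1,2,3,5\},\qquad\{1,2,4,8\}
\]
respectively, and $\sigma$ is too small.
For $L=12$, it excludes the triples $(1,2,8)$ and $(1,3,7)$.

The remaining triples are listed below, with lower bounds from (b) and (c).
A subscript records the value of $h$ used in (c).
\[\begin{array}{c|c|ccc|c}
L&(m_1,m_2,m_3)&e_1&e_2&e_3&L+e_1+e_2+e_3\\\hline
7&(1,2,3)&4_5&3_3&3_1&17\\
8&(1,2,4)&5_6&4_4&0&17\\
9&(1,2,5)&6_7&1&4&20\\
9&(1,3,4)&5_6&0&3&17\\
10&(1,2,6)&7_8&0&5&22\\
10&(1,3,5)&6_7&2&0&18\\
10&(2,3,4)&6_6&2&3&21\\
12&(1,4,6)&7_8&0&0&19\\
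12&(2,3,6)&6_6&0&0&18\\
12&(2,4,5)&8_8&0&4&24
\end{array}\]
Every row contradicts \eqref{Eq:Budget}.

\subsection{The case $\sigma>L$}

Now $s\ge4$, and (F2) gives $L\ge2s\ge8$.
Put $a=a_4$, so that $c_o\ge4a+6-2L$.
If $L-2a\le2$, then $c_o\ge2$.
This forces $L=8$ and $a=3$, and then $Lc_o+e_4\ge22$.
Hence $L-2a\ge3$, and (a) gives $e_r\ge L-2$ for $r\ge4$.
If $s\ge5$, then $L\ge10$ and $a\ge2$, so $e_5\ge8$ and $e_4>8$.
Thus $s=4$ and $c_o=L+a-\sigma$.

If $c_o>0$, then $a\ge2$.
By \eqref{Eq:Budget} we must have $L=8$, $a=2$, $\sigma=9$ and $e_1=e_2=e_3=0$, which contradicts (b).
Therefore
\[
\sigma=L+a,\qquad e_1+e_2+e_3\le16-a(L-2a)\le18-L.
\]
The primes $L=11,13,17$ are impossible, since there (b) gives $e_1+e_2+e_3\ge L-2$.

Suppose that $a\ge2$.
Then $L\in\{8,9,10,12\}$.
For $L=12$, the numbers $m_1,m_2,m_3$ must divide $12$, so $\sigma\le13$.
For $L=10$, they are at most $5$ and do not include both $3$ and $4$, so $\sigma\le11$.
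Both bounds contradict $\sigma\ge L+2$.
For $L=8,9$, the only lists satisfying (F2) are $(7,4,3,2)$ and $(8,5,3,2)$, and these violate (F3).

Finally let $a=1$.
By (F2) and (F3), $m_1\ge2$ and $m_1,m_2,m_3$ differ by at least $2$.
Hence $L+1=\sigma\ge12$, and so $L\ge12$.
For $L=12$ the triple is $(2,4,7)$, and (c) with $h=8$ gives $e_1\ge8>18-L$.
For $L\ge14$ we have $m_3\ge(L+7)/3$, so (b) forces $m_3=L/2$.
The remaining possibilities for $(L;m_1,m_2,m_3)$ are
\[
(14;3,5,7),\quad(16;3,6,8),\quad(18;3,7,9),\quad(18;4,6,9).
\]
Part (b) gives $e_1+e_2+e_3\ge6,7,6,3$ respectively, each greater than $18-L$.
This completes the proof of Proposition \ref{Prop:Exist}.\qed

\begin{thebibliography}{99}
\bibitem{B} M. V. Babich, Rational symplectic coordinates on the space of Fuchs equations, $m\times m$-case, arXiv:0807.1958.
\bibitem{BS} G. Bellamy and T. Schedler, Symplectic resolutions of quiver varieties, Selecta Math. 27 (2021); arXiv:1602.00164.
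\bibitem{Bo} P. Boalch, Simply-laced isomonodromy systems, Publ. Math. IH\'ES 116 (2012).
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, The Brauer--Grothendieck Group, Springer, 2021.
\bibitem{CB1} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001).
\bibitem{CB2} W. Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, Duke Math. J. 118 (2003).
\bibitem{CBH} W. Crawley-Boevey and M. P. Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998).
\bibitem{DM} B. Dubrovin and M. Mazzocco, Canonical structure and symmetries of the Schlesinger equations, Comm. Math. Phys. 271 (2007).
\bibitem{FISS} K. Fuji, K. Inoue, K. Shinomiya and T. Suzuki, Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ and monodromy preserving deformation, J. Nonlinear Math. Phys. 20 (2013).
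\bibitem{HF} Y. Haraoka and G. Filipuk, Middle convolution and deformation for Fuchsian systems, J. London Math. Soc. 76 (2007).
\bibitem{Kac} V. G. Kac, Root systems, representations of quivers and invariant theory, Lecture Notes in Math. 996, Springer, 1983.
\bibitem{Kat} N. M. Katz, Rigid Local Systems, Princeton University Press, 1996.
\bibitem{Kaw} H. Kawakami, Matrix Painlev\'e systems, J. Math. Phys. 56 (2015).
\bibitem{KO} H. Kimura and K. Okamoto, On the polynomial Hamiltonian structure of the Garnier systems, J. Math. Pures Appl. 63 (1984).
\bibitem{LP} L. Le Bruyn and C. Procesi, Semisimple representations of quivers, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{N} Y. Namikawa, A note on symplectic singularities, arXiv:math/0101028.
\bibitem{O1} T. Oshima, Fractional Calculus of Weyl Algebra and Fuchsian Differential Equations, MSJ Memoirs 28, 2012.
\bibitem{O2} T. Oshima, List of fundamental spectral types with index of the rigidity $\ge-12$, \texttt{www.ms.u-tokyo.ac.jp/\~{}oshima/paper/spect10.pdf}.
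\bibitem{RS} M. Reineke and S. Schr\"oer, Brauer groups for quiver moduli, arXiv:1410.0466.
\bibitem{Sak} H. Sakai, Isomonodromic deformation and 4-dimensional Painlev\'e type equations, MSJ Memoirs 37, 2018.
\bibitem{Sca} F. Scavia, Essential dimension and genericity for quiver representations, arXiv:1810.08864.
\bibitem{Sch} A. Schofield, Birational classification of moduli spaces of representations of quivers, Indag. Math. 12 (2001).
\bibitem{Se} J.-P. Serre, Trees, Springer, 1980.
\bibitem{Su} T. Suzuki, Six-dimensional Painlev\'e systems and their particular solutions in terms of hypergeometric functions, arXiv:1212.5871.
\bibitem{T} T. Tsuda, UC hierarchy and monodromy preserving deformation, arXiv:1007.3450.
\end{thebibliography}

\end{document}
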